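# A SHORT PROOF THAT THE "HOT SPOTS" CONJECTURE FAILS IN A DOMAIN WITH ONE HOLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The map $z\mapsto 5z-2/z-z^3/3$ takes a sufficiently thin annulus around the unit circle to a domain whose second Neumann eigenvalue is simple and whose second eigenfunction has neither its maximum nor its minimum on the boundary. This gives an elementary proof of a theorem of Burdzy, with a real-analytic boundary.

## 1. Introduction

Let $D$ be a bounded planar domain with piecewise smooth boundary, and let $\lambda$ be the second (that is, the smallest positive) eigenvalue of the Neumann Laplacian in $D$. The purpose of this note is to give a short proof of the following theorem of Burdzy [B].

**Theorem 1.1.** *For some bounded planar domain $D$ with exactly one hole, $\lambda$ is simple and its eigenfunction $\varphi$ satisfies*
$$\inf_D\varphi<\inf_{\partial D}\varphi\le\sup_{\partial D}\varphi<\sup_D\varphi. \tag{1.1}$$

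We will show that for every sufficiently small $\varepsilon>0$ one can take
$$D=f\big(\{z\in\mathbf C: e^{-\varepsilon}<|z|<e^{\varepsilon}\}\big),\qquad f(z)=5z-\frac2z-\frac{z^3}{3}. \tag{1.2}$$
This domain is bounded by two real-analytic curves, whereas the one in [B] is polygonal.

Rauch's "hot spots" conjecture predicts that a second Neumann eigenfunction takes its extreme values on the boundary. Burdzy and Werner [BW] disproved it using a domain with two holes. Bass and Burdzy [BB] placed both extrema in the interior, and [B] did so with a single hole. Kleefeld [Kl] later found further examples with one hole numerically. On the positive side, a recent preprint [O] presents a proof of the conjecture for smooth simply connected planar domains, so the hole is needed. None of these results is used below.

The only earlier proof of Theorem 1.1 that we know is the one in [B]. It uses bottlenecks to obtain simplicity and to locate the nodal line. It then compares values of $\varphi$ by combining synchronous, mirror and independent couplings of reflected Brownian motions. The present proof consists of a Rayleigh quotient estimate, two applications of one explicit barrier, and a concavity argument in one variable.

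We take from [B] the geometric idea of a thin ring with two axes of symmetry that narrows slightly at the intended hot spots. The tools are classical. Conformal maps were applied to the hot spots problem in [P], and the study of derivatives of the eigenfunction is familiar from [Ka] and [JN]. Thin-strip asymptotics were used in [KT] to prove the conjecture for strips of constant width around arcs.

Here is the idea of the proof. In the coordinates $z=e^{t+is}$, the eigenvalue problem becomes $-\Delta u=\lambda\rho u$ on the flat cylinder $|t|<\varepsilon$. The coefficients of $f$ are chosen so that the density $\rho$ has two properties. First, it has more mass around $s=0,\pi$ than around $s=\pm\pi/2$. This makes $\lambda$ simple and gives $u$ the symmetries and the sign of $\cos s$, so the average of $u$ over a cross-section is largest at $s=0$. Second, $\rho(0,t)$ has a nondegenerate maximum at $t=0$. Since $u_t$ solves a Dirichlet problem with source $\lambda\rho_tu$, the maximum principle transfers this property to $u$: near $s=0$, the values of $u$ at both ends of a cross-section are smaller than its average.

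## 2. Proofs

Throughout, $\varepsilon>0$ is sufficiently small. The constants $C$, and those implicit in $O(\cdot)$, do not depend on $\varepsilon$, $s$ or $t$. Subscripts $t$ denote partial derivatives.

We first check that (1.2) defines a domain with one hole. We have
$$f(e^{is})=\Big(4\cos s-\tfrac43\cos^3 s\Big)+i\Big(6\sin s+\tfrac43\sin^3 s\Big).$$
The real part is a strictly increasing function of $\cos s$ and the imaginary part is a strictly increasing function of $\sin s$, so $f$ is injective on the unit circle. On that circle we also have $|zf'(z)|=|5z+2/z-z^3|\ge2$. By compactness, $f$ is injective and conformal in a neighborhood of the circle. Thus $D$ is doubly connected and is bounded by two disjoint analytic Jordan curves.

Let $S=(\mathbf R/2\pi\mathbf Z)\times(-\varepsilon,\varepsilon)$, with coordinates $(s,t)$. The substitution $u(s,t)=\varphi(f(e^{t+is}))$ turns the Neumann eigenvalue problem in $D$ into
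$$-\Delta u=\lambda\rho u\ \text{ in } S,\qquad u_t=0\ \text{ on }\partial S, \tag{2.1}$$
where, with $z=e^{t+is}$,
$$\rho(s,t)=|zf'(z)|^2=25e^{2t}+4e^{-2t}+e^{6t}+(20-10e^{4t})\cos2s-4e^{2t}\cos4s .$$
The density $\rho$ is even and $\pi$-periodic in $s$. On the middle circle,
$$\rho(s,0)=30+10\cos2s-4\cos4s=34+10\cos 2s-8\cos^22s. \tag{2.2}$$
This lies between $16$ and $37\frac18$, so $15\le\rho\le38$ on $S$.

Next, $\rho(0,t)=(5e^t+2e^{-t}-e^{3t})^2$ has the Taylor expansion $36-12t^2+\cdots$. Since $1-\cos 2s$ and $1-\cos4s$ are $O(\sin^2s)$, it follows that
$$\rho_t=-24t+O(\sin^2s+\varepsilon^2)\quad\text{on } S. \tag{2.3}$$

Write $\langle g\rangle$ for the average of $g$ over $S$ with respect to $ds\,dt$. We use two standard facts about (2.1). Its solutions are smooth on $\overline S$. Also,
$$\lambda=\min\left\{\frac{\langle|\nabla g|^2\rangle}{\langle\rho g^2\rangle}:\ g\in H^1(S)\setminus\{0\},\ \langle\rho g\rangle=0\right\}, \tag{2.4}$$
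and the minimizers are exactly the eigenfunctions for $\lambda$.

**Lemma 2.1.** *The eigenvalue $\lambda$ is simple and $1/38\le\lambda\le1/34$. Its eigenfunction satisfies*
$$u(s,t)=u(-s,t)=-u(s+\pi,t), \tag{2.5}$$
*and its sign can be chosen so that $u\ge0$ for $|s|\le\pi/2$.*

**Proof.** By (2.2), $2\langle\rho\cos^2s\rangle\to35$ and $2\langle\rho\sin^2s\rangle\to25$ as $\varepsilon\to0$. The function $\cos s$ is admissible in (2.4), because $\rho$ is $\pi$-periodic. Hence
$$1/\lambda\ge35+o(1), \tag{2.6}$$
which gives the upper bound for $\lambda$.

Let $u$ be any eigenfunction for $\lambda$. Write
$$u=a_0+a\cos s+b\sin s+h,$$
where $h$ is orthogonal to $1$, $\cos s$ and $\sin s$ in the unweighted space $L^2(S)$. The unweighted Neumann eigenvalues of $S$ are $j^2+(k\pi/2\varepsilon)^2$, with integers $j,k\ge0$. For $\varepsilon\le\pi/4$, the functions $1,\cos s,\sin s$ span the eigenspaces with eigenvalue less than $4$. Therefore
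$$\langle|\nabla u|^2\rangle\ge\tfrac12(a^2+b^2)+4\langle h^2\rangle\ge\langle(u-a_0)^2\rangle .$$
Since $\langle\rho u\rangle=0$, we have $\langle\rho u^2\rangle\le\langle\rho(u-a_0)^2\rangle\le38\langle|\nabla u|^2\rangle$. Thus $\lambda\ge1/38$.

Suppose that $a=0$. The triangle and Cauchy–Schwarz inequalities then give
$$
\begin{aligned}
\langle\rho u^2\rangle\le\langle\rho\,(b\sin s+h)^2\rangle
&\le\Big(|b|\,\langle\rho\sin^2s\rangle^{1/2}+\sqrt{38}\,\langle h^2\rangle^{1/2}\Big)^2\\
&\le\Big(2\langle\rho\sin^2s\rangle+\tfrac{38}4\Big)\Big(\tfrac12b^2+4\langle h^2\rangle\Big)\\
&\le\big(34.5+o(1)\big)\langle|\nabla u|^2\rangle ,
\end{aligned}
$$
where $o(1)$ does not depend on $u$. For small $\varepsilon$ this contradicts (2.6). So the linear map $u\mapsto a$ is injective on the eigenspace, and $\lambda$ is simple. The three functions in (2.5) are eigenfunctions with the same coefficient $a$, so they are equal.

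By (2.5), $u$ vanishes for $s=\pm\pi/2$. Hence $g=|u|\,\mathrm{sgn}(\cos s)$ belongs to $H^1(S)$. It satisfies $g(s+\pi,t)=-g(s,t)$, so $\langle\rho g\rangle=0$, and it has the same Rayleigh quotient as $u$. By (2.4) and simplicity, $g=\pm u$. This proves the last assertion. $\square$

The next lemma is the maximum principle in the form we need.

**Lemma 2.2.** *Suppose that $w\in C^2(\overline S)$ vanishes on $\partial S$ and that $|\Delta w|\le\alpha+\beta\sin^2s$, where $\alpha,\beta\ge0$ are constants. Then*
$$|w|\le\varepsilon^2\big(\alpha+\beta\sin^2s+\beta\varepsilon^2\big).$$

**Proof.** Let $B=\frac12(\varepsilon^2-t^2)(\alpha+\beta\sin^2s+\beta\varepsilon^2)$. Then
$$\Delta B=-(\alpha+\beta\sin^2s+\beta\varepsilon^2)+\beta(\varepsilon^2-t^2)\cos2s\le-(\alpha+\beta\sin^2s).$$
The functions $B\pm w$ are superharmonic in $S$ and vanish on $\partial S$, so they are nonnegative. $\square$

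From now on, $u$ has the sign chosen in Lemma 2.1 and is normalized by $\max_{\overline S}|u|=1$. Its cross-sectional average is
$$m(s)=\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}u(s,t)\,dt .$$
Averaging (2.1) in $t$ and using the boundary condition, we obtain
$$m''(s)=-\frac{\lambda}{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}\rho u\,dt. \tag{2.7}$$
In particular, $m''=O(1)$.

**Lemma 2.3.** *For all $s$ and both choices of sign,*
$$u(s,\pm\varepsilon)=\Big(1-\tfrac8{15}\lambda\varepsilon^4\Big)m(s)+O\big(\varepsilon^3\sin^2s+\varepsilon^5\big).$$

**Proof.** By (2.1), the function $u_t$ vanishes on $\partial S$ and satisfies
$$\Delta u_t=-\lambda\rho u_t-\lambda\rho_tu .$$
Let $M=\max_{\overline S}|u_t|$. Lemma 2.2 with $\beta=0$ gives $M\le C\varepsilon^2(M+1)$. For small $\varepsilon$ it follows that
$$u_t=O(\varepsilon^2),\qquad u-m=O(\varepsilon^3). \tag{2.8}$$

Now put
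$$w=\frac{\partial}{\partial t}\Big[u-\lambda(\varepsilon^2-t^2)^2m\Big]=u_t+4\lambda t(\varepsilon^2-t^2)m .$$
This function also vanishes on $\partial S$, and
$$\Delta w=-\lambda\rho u_t-\lambda(\rho_t+24t)u+24\lambda t(u-m)+4\lambda t(\varepsilon^2-t^2)m'' .$$
By (2.3), (2.7) and (2.8), each term on the right is $O(\sin^2s+\varepsilon^2)$. Lemma 2.2 with $\alpha=C\varepsilon^2$ and $\beta=C$ yields $w=O(\varepsilon^2\sin^2s+\varepsilon^4)$. Integrating $w$ in the second variable from $\pm\varepsilon$ to $t$, we get
$$u(s,t)-\lambda(\varepsilon^2-t^2)^2m(s)-u(s,\pm\varepsilon)=O\big(\varepsilon^3\sin^2s+\varepsilon^5\big).$$
The lemma follows by averaging in $t$, since the average of $(\varepsilon^2-t^2)^2$ is $8\varepsilon^4/15$. $\square$

**Proof of Theorem 1.1.** We have shown that the domain (1.2) has one hole and that $\lambda$ is simple. It remains to prove (1.1).

For $|s|\le\pi/2$ we have $u\ge0$ and $\lambda\rho\ge15/38>1/3$, so (2.7) gives $m''\le-m/3\le0$ there. As $m$ is even, $m'(0)=0$, and $m$ is nonincreasing on $[0,\pi/2]$. For $s$ in this interval,
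$$1-m(s)\ge m(0)-m(s)=-\int_0^s(s-r)\,m''(r)\,dr\ge\frac{s^2}6\,m(s).$$
Using evenness and $(\pi/2)^2<3$, we obtain
$$0\le m(s)\le\frac1{1+s^2/6}\le1-\frac{s^2}9,\qquad |s|\le\pi/2 .$$
We insert this bound in Lemma 2.3 and note that $8\lambda/15\ge8/570>1/72$. If $\varepsilon$ is small enough, then for all $|s|\le\pi/2$,
$$u(s,\pm\varepsilon)\le\Big(1-\frac{\varepsilon^4}{72}\Big)\Big(1-\frac{s^2}9\Big)+C\varepsilon^3s^2+C\varepsilon^5\le1-\frac{\varepsilon^4}{100}-\frac{s^2}{10}.$$
For $\pi/2\le|s|\le\pi$ we have $u\le0$, by (2.5). Hence $u\le1-\varepsilon^4/100$ on all of $\partial S$.

Finally, the shift $s\mapsto s+\pi$ preserves $S$ and $\partial S$ and changes the sign of $u$. Therefore $|u|\le1-\varepsilon^4/100$ on $\partial S$, while $\sup_Su=1$ and $\inf_Su=-1$. In terms of $\varphi$, this gives (1.1). $\square$
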